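# On multiadditive operators commuting with diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a connected oriented manifold of dimension $m\ge2$, and let $E_1,\dots,E_k,E$ be natural vector bundles. We determine all maps
$$D:\Gamma_c(E_1M)\times\dots\times\Gamma_c(E_kM)\to\Gamma(EM)$$
which are additive in each argument and commute with compactly supported isotopies. We assume neither continuity, nor locality, nor linearity over $\mathbb R$, and $k$ is arbitrary. Every such map is a finite sum of natural differential operators whose coefficients are multiadditive functions of integrals of natural $m$-forms. In particular, every multilinear operator commuting with diffeomorphisms is continuous. This follows from a computation of the coinvariants of the abstract diffeomorphism group in tensor products over $\mathbb Z$ of spaces of sections. For sections with arbitrary supports on an open manifold, additivity and equivariance alone characterize the multilinear natural differential operators.

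## 1. Natural operators and natural integrals

This section fixes the terminology, states the main results and relates them to earlier work. Our general reference is [KMS].

**1.1. Natural bundles.** All manifolds are smooth, second countable, oriented, without boundary and of dimension $m\ge2$. Local diffeomorphisms preserve orientation.

A *natural vector bundle* $E$ assigns to each manifold $M$, functorially and locally, a vector bundle $EM$ of finite rank. By [PT] and [ET] it is associated with a smooth representation of a jet group. We use two consequences.

- A diffeomorphism $\varphi$ acts continuously on the space $\Gamma_c(EM)$ of smooth compactly supported sections, and $\varphi_*s$ depends only on the restriction of $\varphi$ to a neighbourhood of $\operatorname{supp}s$.
- There is a trivialization $E\mathbb R^m=\mathbb R^m\times V$ in which an affine map $\varphi(y)=ay+b$ acts by $(\varphi_*s)(y)=\rho(a)s(\varphi^{-1}y)$, for a representation $\rho$ of $GL^+(m,\mathbb R)$.

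Let $G(M)$ be the group of diffeomorphisms joined to the identity by a compactly supported smooth isotopy. We put no topology on it. For connected $M$ it is transitive on ordered $r$-tuples of distinct points, for each $r$. A diffeomorphism smoothly isotopic to the identity agrees near any compact set with an element of $G(M)$, as one sees by cutting off the generating vector field. Likewise every germ of a local diffeomorphism of $\mathbb R^m$ is the germ of an element of $G(\mathbb R^m)$.

**1.2. Natural operators.** A $k$-linear *natural operator* $E_1\times\dots\times E_k\to E$ is a system of real $k$-linear differential operators, one on each manifold, commuting with local diffeomorphisms. For $k=0$ it is called an *absolutely invariant section* of $E$. The natural operators between given bundles form a finite dimensional space [ČS, 1.6]. This also follows from 4.2 below.

**1.3. Natural integrals.** Fix $E_1,\dots,E_k$ and a nonempty subset $I=\{i_1<\dots<i_n\}$ of $\{1,\dots,k\}$. Let $\mathcal N_I$ be the space of natural operators
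$$E_{i_1}\times\dots\times E_{i_{n-1}}\to E_{i_n}^*\otimes\Lambda^mT^*,$$
and let $W_I$ be its dual. For compactly supported sections $s=(s_1,\dots,s_k)$ define $\iota_I(s)\in W_I$ by
$$\iota_I(s)(D)=\int_M\langle D(s_{i_1},\dots,s_{i_{n-1}}),s_{i_n}\rangle .$$
This map has the following properties.

(a) It is continuous and real multilinear in the $s_i$, $i\in I$. It is unchanged by diffeomorphisms and by extension by zero from an open subset.

(b) It vanishes if two of these sections have disjoint supports.

(c) Its values on sections supported in any nonempty open set $U$ generate $W_I$ as an abelian group.

For (c), note that the group generated is a real subspace. A natural operator annihilating it vanishes on $U$, and hence everywhere.

**1.4. Definition.** A map of several variables is *multiadditive* if it is additive in each of them. Let $\{1,\dots,k\}=I^0\sqcup I^1\sqcup\dots\sqcup I^r$, where $r\ge0$ and only $I^0$ may be empty. An *elementary operator* is a map
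$$s\mapsto\mu\big(\iota_{I^1}(s),\dots,\iota_{I^r}(s)\big)\,D_0\big((s_i)_{i\in I^0}\big),$$
where $D_0$ is a natural operator with values in $E$ and $\mu:W_{I^1}\times\dots\times W_{I^r}\to\mathbb R$ is multiadditive. Finite sums of elementary operators in which the functions $\mu$ are real multilinear are the *almost natural operators* of [ČS, 1.7].

By 1.3(a), elementary operators commute with all diffeomorphisms, and almost natural operators are jointly continuous. Our main result is the converse.

**1.5. Theorem.** *Let $M$ be connected. Every multiadditive map*
$$D:\Gamma_c(E_1M)\times\dots\times\Gamma_c(E_kM)\to\Gamma(EM)$$
*commuting with $G(M)$ is a finite sum of elementary operators. If $D$ is real multilinear, it is almost natural. It is then jointly continuous, and the space of all such operators is finite dimensional and independent of $M$.*

We deduce this from the following statement. In it, $P$ runs through the partitions of $\{1,\dots,k\}$ into nonempty blocks, and $W_P$ is the tensor product over $\mathbb Z$ of the groups $W_I$, $I\in P$.

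**1.6. Theorem.** *For connected $M$, the maps $s\mapsto\bigotimes_{I\in P}\iota_I(s)$ induce an isomorphism*
$$\Theta:H_0\Big(G(M);\ \Gamma_c(E_1M)\otimes_{\mathbb Z}\dots\otimes_{\mathbb Z}\Gamma_c(E_kM)\Big)\longrightarrow\bigoplus_PW_P .$$
*Equivalently, every $G(M)$-invariant multiadditive map $\lambda$ with values in an abelian group $A$ is of the form*
$$\lambda(s)=\sum_P\mu_P\big((\iota_I(s))_{I\in P}\big)$$
*for unique multiadditive maps $\mu_P:\prod_{I\in P}W_I\to A$.*

**1.7. Earlier work.** The subject goes back to Palais [P], who studied linear operators between differential forms; see [NS] for a later development. Kirillov [K] described the continuous invariant multilinear functionals supported on the diagonal.

The closest result is that of Čap and Slovák [ČS, 1.9]: a *separately continuous* multilinear operator commuting with Lie derivatives is almost natural. Continuity enters their proof through the Schwartz kernel theorem, and they single out its removal as a difficult problem. They remove it for $k=1$, and for $k=2$ when $E$ has no nonzero absolutely invariant section. Some other special cases are in [dWL].

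For separately continuous multilinear operators, commuting with Lie derivatives is equivalent to commuting with $G(M)$. So Theorem 1.5 contains their theorem, and it settles the continuity problem for every $k$ when naturality is expressed by diffeomorphisms. Without continuity one cannot pass between the two conditions by differentiation or integration. We make no claim about operators which are only assumed to commute with Lie derivatives, and we do not treat $m=1$.

The core of the proof is a substitute for the kernel theorem. In Section 2 we use diffeomorphisms to give a meaning to certain infinite sums of values of an invariant function, although $A$ has no topology. In Section 3 these sums, together with digit expansions of real numbers, extend a multiadditive functional to all smooth kernels.

Our telescoping arguments are forms of the Eilenberg swindle, as used for homeomorphism groups by Mather [Ma]. Steering small sets past a saddle by smooth perturbations is familiar from constructions of wandering domains [CV]. Lemma 4.1 is due to Meisters [Me], and the separation of local and nonlocal parts in Section 5 is modelled on [ČS].

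## 2. Summation of rapid families

Here we work on $\mathbb R^m$ with a single natural vector bundle, whose compactly supported sections form the space $\mathcal D=C_c^\infty(\mathbb R^m,V)$. Multiadditivity plays no role yet.

**2.1. Definitions.** Put $\|s\|_r=\max_{|\alpha|\le r}\sup|\partial^\alpha s|$. We use the Landau–Kolmogorov inequality
$$\|s\|_r\le C_{r,n}\,\|s\|_0^{1-1/n}\,\|s\|_{nr}^{1/n}.\tag{LK}$$

A family $f=(f_j)_{j\in J}$ in $\mathcal D$, with $J$ at most countable, is *rapid* if its supports lie in one compact set and
$$\sup_j\|f_j\|_r<\infty\quad\text{for all }r,\qquad\sum_j\|f_j\|_0^{\varepsilon}<\infty\quad\text{for all }\varepsilon>0.$$
By (LK) we then have $\|f_j\|_r\le C_r\|f_j\|_0^{1/2}$. In particular $\sum f_j$ converges in $\mathcal D$.

A function $\lambda$ from $\mathcal D$ to an abelian group $A$ is *disjointly additive* if $\lambda(s+s')=\lambda(s)+\lambda(s')$ whenever $s$ and $s'$ have disjoint supports.

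**2.2. Theorem.** *Let $\lambda:\mathcal D\to A$ be disjointly additive and $G(\mathbb R^m)$-invariant. One can assign to each rapid family $f$ an element $\sigma(f)\in A$ so that the following hold.*

1. *$\sigma$ is unchanged by bijections of index sets, is additive under disjoint unions of two families, and agrees with $\lambda$ on families with one member.*
2. *$\sigma((\varphi_*f_j)_j)=\sigma(f)$ if $\varphi$ is a translation or a diagonal linear map with positive entries.*
3. *Let $f',f''$ be rapid families indexed by $J$. Suppose that, for some coordinate $y^a$ and some $c'<c''$, all $f'_j$ are supported in $\{y^a\le c'\}$ and all $f''_j$ in $\{y^a\ge c''\}$. Then $\sigma((f'_j+f''_j)_j)=\sigma(f')+\sigma(f'')$.*
4. *Given finitely many rapid families indexed by $J$, there are affine maps $\varphi_j$ such that $\sigma(f)=\lambda(\sum_j\varphi_{j*}f_j)$ for each of them, the series converging in $\mathcal D$.*

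The proof occupies the rest of the section. By 1.1, $\lambda$ is invariant under every diffeomorphism smoothly isotopic to the identity, whatever its support.

**2.3. Scales and positions.** A *scale* for $f$ consists of positive integers $d_j,L_j$ such that

- (S1) $\sum_j2^{-\varepsilon d_j}<\infty$ for every $\varepsilon>0$;
- (S2) $L_j/d_j\to\infty$ as $j$ leaves finite subsets of $J$;
- (S3) $\sup_j2^{NL_j}\|f_j\|_r<\infty$ for all $N,r$.

A family with supports in one compact set which has a scale is rapid.

Conversely, finitely many rapid families indexed by $J$ have a common scale. This is trivial for finite $J$. Otherwise choose $a_j\in(0,1)$ with $\sum a_j^\varepsilon<\infty$ for all $\varepsilon>0$, and with $\|f_j\|_0=O(a_j)$ for each of the families. Enumerate $J=\{1,2,\dots\}$ so that $a_j$ is nonincreasing. Then $a_j=O(j^{-N})$ for every $N$. Put $n_j=\lceil\log_2(j+1)\rceil$, and choose positive integers $\theta_j\to\infty$ with $\theta_j^2n_j=o(\log(1/a_j))$. Then $d_j=\theta_jn_j$, $L_j=\theta_j^2n_j$ is a common scale.

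Write points of $\mathbb R^m$ as $(x,z,u)\in\mathbb R\times\mathbb R\times\mathbb R^{m-2}$. Let $\tau_v$ denote translation by $v$, and put
$$X(x,z,u)=(x/2,z,u),\qquad Z(x,z,u)=(x,z/2,u).$$
We use the same letters for the actions on sections. Given a scale and two bounded real families $(x_j)$, $(z_j)$, called *positions*, set
$$g_j=\tau_{(x_j,z_j,0)}(XZ)^{d_j}f_j .$$

Call $(x_j)$ *spaced* if, for some $\eta>0$, the open $\eta2^{-d_j}$-neighbourhoods of the projections of the sets $\operatorname{supp}g_j$ to the $x$-axis are pairwise disjoint. This condition does not involve $(z_j)$. Define the corresponding notion for $(z_j)$ using the $z$-axis.

Spaced positions exist. Indeed, if all $f_j$ are supported in $[-R,R]^m$, take the centres of disjoint intervals of lengths $(2R+2)2^{-d_j}$. By (S1) these fit into a bounded set.

The operators $X$ and $Z$ are bounded for each norm $\|\ \|_r$. Moreover $d_j\le L_j$ for almost all $j$, and $\sum c^{L_j}\|f_j\|_r<\infty$ for all $c>0$ and all $r$. Hence all series of sections below converge in $\mathcal D$.

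**2.4. Lemma.** *For a fixed family and scale, the elements*
$$\lambda\Big(\sum_jZ^{L_j}g_j\Big)\ \text{ with }(x_j)\text{ spaced},\qquad\lambda\Big(\sum_jX^{L_j}g_j\Big)\ \text{ with }(z_j)\text{ spaced},$$
*all have the same value, whatever the positions. We denote it by $\sigma(f;d,L)$.*

*Proof.* Suppose $(x_j)$ is spaced. Choose functions $\chi_j(x)$ with pairwise disjoint supports, equal to one near the projection of $\operatorname{supp}g_j$, and with $\|\chi_j\|_r\le C_r2^{rd_j}$. For any other bounded family $(z_j')$ the function
$$h=\sum_j2^{-L_j}(z_j'-z_j)\chi_j$$
is smooth, since $\sum2^{rd_j-L_j}<\infty$ by (S1) and (S2). Near the support of $Z^{L_j}g_j$, the shear $(x,z,u)\mapsto(x,z+h(x),u)$ is the translation by $2^{-L_j}(z'_j-z_j)$ in the $z$-direction. So it carries $\sum Z^{L_j}g_j$ to the same sum formed with $(z'_j)$.

Thus the first expression does not depend on $(z_j)$. By translation invariance it is also unchanged if one constant is added to all $x_j$. The symmetric statements hold for the second expression.

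Now let $(x_j)$ and $(z_j)$ be any two spaced families. It remains to show that the two expressions agree for them. After adding constants, we may assume that all $g_j$ are supported in $\{2R\le x,z\le3R\}$ for some $R>0$. Put
$$F_{\rm in}=\sum_jZ^{L_j}g_j,\qquad F=\sum_j\sum_{l=1}^{L_j-1}X^lZ^{L_j-l}g_j,\qquad F_{\rm out}=\sum_jX^{L_j}g_j .$$
The section $F$ is supported in $\{x,z\le3R/2\}$, while $F_{\rm in}$ is supported in $\{x\ge2R\}$ and $F_{\rm out}$ in $\{z\ge2R\}$. The saddle map $XZ^{-1}$ carries $F_{\rm in}+F$ to $F+F_{\rm out}$. Invariance and disjoint additivity give
$$\lambda(F_{\rm in})+\lambda(F)=\lambda(F)+\lambda(F_{\rm out}).\qquad\blacksquare$$

**2.5.** We record three consequences.

(a) $\sigma(f;d,L)$ is additive under a splitting $J=J'\sqcup J''$. Indeed, we can choose the $x_j$ for $J'$ and for $J''$ in two distant bounded intervals, so that the two partial sums have disjoint supports.

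(b) $\sigma(f;d,L)$ is unchanged if the same positive diagonal map is applied to all $f_j$. Such a map commutes with $X$ and $Z$. So applying it to $\sum Z^{L_j}g_j$ yields the sum for the new family, with rescaled and still spaced positions.

(c) $\sigma(f;d,L+1)=\sigma(f;d,L)=\sigma(f;d+1,L)$. For the first equality apply $Z$ to the whole sum. For the second apply (b) to $XZ$.

**2.6. Lemma.** *The element $\sigma(f;d,L)$ does not depend on the scale.*

*Proof.* Given two scales $(d,L)$ and $(d',L')$, put $L''=\max(L,L')$ and $d''=\max(d,d',\lceil\sqrt{L''}\rceil)$. This is again a scale, and it suffices to compare it with $(d,L)$.

For each $j$, join $(d_j,L_j)$ to $(d_j'',L_j'')$ by the following lattice path. At a vertex $(p,q)$ other than the endpoint, raise $q$ by one if $q<\min(L_j'',p^2)$, and otherwise raise $p$ by one. Since $L_j''\le(d_j'')^2$, the path reaches the stated endpoint.

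Form a new family indexed by all pairs consisting of an index $j$ and a vertex $(p,q)$ of its path. The corresponding member is $f_j$. We claim that $(p,q)$ is a scale for this family.

A path has at most $p^2+1$ vertices with first coordinate $p$. Therefore
$$\sum_{j,(p,q)}2^{-\varepsilon p}\le\sum_j\sum_{p\ge d_j}(p^2+1)2^{-\varepsilon p}\le C_\varepsilon\sum_j2^{-\varepsilon d_j/2},$$
which proves (S1). At each vertex we have $p=d_j$, or $q=L_j''$, or $(p-1)^2\le q$. So
$$p/q\le\max\big(d_j/L_j,\ d_j''/L_j'',\ 2/\sqrt{L_j}\big).$$
Since each path is finite, (S2) follows. Finally (S3) holds because $q\le L_j''$.

Divide the nonterminal vertices into two classes according to the direction of the next step. By 2.5(a) and (c), the subfamily of nonterminal vertices has the same value as the subfamily of their successors, which are the noninitial vertices. Subtracting from the value of the whole family, we find that the terminal vertices and the initial vertices give the same value. This is the assertion. $\blacksquare$

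**2.7. Proof of Theorem 2.2.** Put $\sigma(f)=\sigma(f;d,L)$ for any scale. Property 1 follows from 2.5(a) and the affine invariance of $\lambda$. Property 4 follows from 2.3, using a common scale and a common cube $[-R,R]^m$.

For diagonal maps, property 2 is 2.5(b). Translating all $f_j$ by $(v_1,v_2,v')$ has the same effect as adding $2^{-d_j}v_1$ to $x_j$, adding $2^{-d_j}v_2$ to $z_j$, and translating the whole sum by $(0,0,v')$. This proves property 2 for translations.

For property 3 take a common scale. If $y^a$ is one of the coordinates $u$, the sums formed from $f'$ and from $f''$ have disjoint supports, and we are done.

If $y^a=x$, choose $(x_j)$ spaced for $(f'_j+f''_j)$. The two parts of $g_j$ have projections at distance at least $(c''-c')2^{-d_j}$. So the same positions, each used twice, are spaced for the disjoint union of $f'$ and $f''$. They give the same sum of sections, and property 1 applies. If $y^a=z$, argue likewise with the second expression in 2.4. $\blacksquare$

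## 3. Weakly local functionals and their kernels

We now return to several arguments. Let $V_i$ be the standard fibre of $E_i$. Equip the $V_i$ with Euclidean norms, and give $V_1\otimes\dots\otimes V_k$ the induced Euclidean norm. Put
$$\mathcal D_i=C_c^\infty(\mathbb R^m,V_i),\qquad\mathcal K=C_c^\infty\big((\mathbb R^m)^k,V_1\otimes\dots\otimes V_k\big).$$
Elements of $\mathcal K$ are called *kernels*. Diffeomorphisms of $\mathbb R^m$ act on them in all $k$ variables simultaneously.

Call a multiadditive map $\lambda:\mathcal D_1\times\dots\times\mathcal D_k\to A$ *weakly local* if $\lambda(s)=0$ whenever the arguments can be divided into two nonempty groups whose unions of supports are disjoint. For $k=1$ this is no condition.

**3.1. Theorem.** *Let $\lambda$ be multiadditive, weakly local and $G(\mathbb R^m)$-invariant. There is an additive map $\hat\lambda:\mathcal K\to A$ with*
$$\hat\lambda(s_1\otimes\dots\otimes s_k)=\lambda(s_1,\dots,s_k).$$
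*It is invariant under translations and positive homotheties, and it annihilates the kernels which vanish near the diagonal.*

Regard $\lambda$ as a function on sections of $E_1\oplus\dots\oplus E_k$. If $s$ and $s'$ have disjoint supports, weak locality kills the mixed terms in the expansion of $\lambda(s+s')$. So $\lambda$ is disjointly additive, and Theorem 2.2 provides a value $\sigma(f)=\sigma(f^1,\dots,f^k)$ for each rapid family of tuples $f_j=(f^1_j,\dots,f^k_j)$.

By 2.2(4), $\sigma$ is multiadditive in $f^1,\dots,f^k$ for a fixed index set. In particular it vanishes if some $f^i$ is the zero family.

**3.2. Lemma.** *For every bounded real family $\gamma=(\gamma_j)$ and every $i>1$,*
$$\sigma(\gamma f^1,f^2,\dots,f^k)=\sigma(f^1,\dots,\gamma f^i,\dots,f^k).$$

*Proof.* Let $\Delta_f(\gamma)$ be the difference of the two sides. It is additive in $\gamma$. If $\gamma$ is the indicator function of a subset of $J$, both sides equal the value of $\sigma$ on the corresponding subfamily, by 2.2(1). Hence $\Delta_f$ vanishes on bounded integer valued families. This holds for every rapid $f$.

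Consider the rapid family $F_{j,q}=2^{-q}f_j$, where $q=0,1,\dots$ and all $k$ components are rescaled. For a bounded real family $\beta=(\beta_{j,q})$ define its shift by $\beta^+_{j,0}=0$ and $\beta^+_{j,q+1}=\beta_{j,q}$. Reindexing gives $\Delta_F(\beta^+)=\Delta_{F/2}(\beta)$. Multiadditivity gives $\Delta_F(\beta)=2^k\Delta_{F/2}(\beta)$. Therefore
$$\Delta_F(\beta-2^k\beta^+)=0 .$$

Take for $\beta_{j,q}$ the fractional part of $2^{kq}\gamma_j$. For $q\ge1$ the entries of $\beta-2^k\beta^+$ are integers in $(-2^k,0]$. For $q=0$ they differ from $\gamma_j$ by bounded integers. So the displayed identity reduces to $\Delta_f(\gamma)=0$. $\blacksquare$

Rapid families of kernels are defined as in 2.1. A kernel is *decomposable* if it has the form $s_1\otimes\dots\otimes s_k$.

**3.3. Lemma.** *Every rapid family $t=(t_j)$ of decomposable kernels can be written as $t_j=f_j^1\otimes\dots\otimes f_j^k$ with $f$ rapid. The element $\sigma(t):=\sigma(f)$ does not depend on this choice.*

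*Moreover, let $t,t'$ be two such families indexed by $J$, and fix $i$. If for each $j$ the kernels $t_j,t'_j$ can be written with the same factors outside the $i$-th place, then $\sigma(t+t')=\sigma(t)+\sigma(t')$.*

*Proof.* Choose all factors of $t_j$ with the same supremum norm $a_j=\|t_j\|_0^{1/k}$. Their supports lie in one compact set. Differentiating $t_j$ in the $i$-th variable only, we see that $a_j^{k-1}\|f_j^i\|_{kr}\le\|t_j\|_{kr}$. By (LK),
$$\|f^i_j\|_r^k\le C\,a_j^{k-1}\|f^i_j\|_{kr}\le C\|t_j\|_{kr}.$$
So $f$ is rapid.

Let $f'$ be another rapid factorization. The indices with $t_j=0$ contribute nothing to $\sigma(f)$ or $\sigma(f')$, as one sees by dividing them according to the first vanishing factor. For the other indices, $f'^i_j=c^i_jf^i_j$ with $\prod_ic_j^i=1$.

The family $g^i_j=\max(1,|c^i_j|)f^i_j$ is rapid, because each $g_j^i$ is $f_j^i$ or $\pm f_j'^i$. We have $f^i=\gamma^ig^i$ and $f'^i=\gamma'^ig^i$ with bounded scalar families satisfying $\prod_i\gamma^i=\prod_i\gamma'^i$. Lemma 3.2 moves all these scalars to the first argument, so $\sigma(f)=\sigma(f')$.

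For the last assertion, the pairs $(t_j,t'_j)$ form a rapid family of decomposable kernels when $V_i$ is replaced by $V_i\oplus V_i$. A rapid factorization of this family gives rapid factorizations of $t$ and $t'$ which differ only in the $i$-th place. Now use the multiadditivity of $\sigma$. $\blacksquare$

**3.4. Lemma.** *Fix $i$. Let $t_j=\sum_{n\ge1}t_{j,n}$ in $\mathcal K$, where for each $j$ the $t_{j,n}$ are decomposable and differ only in the $i$-th factor. Suppose that the tails $r_{j,n}=\sum_{n'\ge n}t_{j,n'}$ form a rapid family. Then*
$$\sigma\big((t_j)_j\big)=\sigma\big((t_{j,n})_{j,n}\big).$$

*Proof.* The tails are decomposable and $t_{j,n}=r_{j,n}-r_{j,n+1}$, so all families involved are rapid. By 3.3,
$$\sigma((r_{j,n}))=\sigma((t_{j,n}))+\sigma((r_{j,n+1})).$$
Splitting off the members with $n=1$ gives, by 2.2(1),
$$\sigma((r_{j,n}))=\sigma((t_j))+\sigma((r_{j,n+1})).$$
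Comparing the two identities proves the lemma. $\blacksquare$

**3.5. Proof of Theorem 3.1.** We first recall a convenient expansion. Fix a closed cube in $\mathbb R^m$, a larger open cube containing it, and a cutoff function supported in the larger cube and equal to one on the smaller. Multiply the real Fourier basis for $V_i$-valued functions on the larger cube by this cutoff. Ordering by size of frequency gives $e^i_1,e^i_2,\dots\in\mathcal D_i$ with $\|e^i_n\|_r\le C_rn^r$.

Do this for each $i$. For $\nu=(\nu_1,\dots,\nu_k)$ put $e_\nu=e^1_{\nu_1}\otimes\dots\otimes e^k_{\nu_k}$. Every kernel $K$ supported in the product of the smaller cubes has the expansion $K=\sum_\nu c_\nu(K)e_\nu$, where the $c_\nu$ are its Fourier coefficients. For each $N$ there is an $r$ with
$$|c_\nu(K)|\le C(\nu_1\cdots\nu_k)^{-N}\|K\|_r .$$
In particular every kernel is the sum of a rapid family of decomposable kernels.

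Let $t$ be any such family, with sum $K$, and choose the cubes large enough for its supports. We show that
$$\sigma(t)=\sigma\big((c_\nu(K)e_\nu)_\nu\big).\tag{$*$}$$

Expand the first factor of each $t_j$, then the second, and so on. At the $i$-th stage the tails are indexed by $(j,\nu_1,\dots,\nu_i)$. For all $r$ and $N$ their norms $\|\ \|_r$ are at most
$$C(\nu_1\cdots\nu_i)^{-N}\|t_j\|_{r'}\le C'(\nu_1\cdots\nu_i)^{-N}\|t_j\|_0^{1/2},$$
with $r'$ depending on $r$ and $N$. So they form a rapid family, and $k$ applications of 3.4 give
$$\sigma(t)=\sigma\big((c_\nu(t_j)e_\nu)_{j,\nu}\big).$$

Zero members do not affect $\sigma$. So we may assume that $J=\{1,2,\dots\}$ and that $\|t_j\|_0$ is nonincreasing, hence $O(j^{-N})$ for every $N$. The tails $\sum_{j'\ge j}c_\nu(t_{j'})e_\nu$ then have all their norms $O((j\nu_1\cdots\nu_k)^{-N})$ for every $N$. Apply 3.4 once more, now summing over $j$ for fixed $\nu$. This proves $(*)$.

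Any two families with the same sum can be treated with the same cubes. Hence $\hat\lambda(K)=\sigma(t)$ is well defined. By 2.2(1) it is additive and extends $\lambda$. By 2.2(2) it has the stated invariance.

Finally let $K$ vanish near the diagonal. If the points $y_1,\dots,y_k$ are not all equal, some hyperplane $\{y^a=c\}$ misses them and has some of them on each side. By a partition of unity we may therefore assume that $K$ is supported in a product of small cubes whose slight enlargements miss such a hyperplane and lie on both sides of it.

Expand $K$ using these cubes and factorize as in 3.3. The resulting family is $f'+f''$, where $f'$ retains the components on one side and $f''$ those on the other. Each of $f'$ and $f''$ has a component which is identically zero. By 2.2(3),
$$\hat\lambda(K)=\sigma(f')+\sigma(f'')=0.\qquad\blacksquare$$

## 4. The linear problem

The extension $\hat\lambda$ is a function of a single argument, though still possibly discontinuous. We show that translations and one homothety force it to factor through a finite dimensional space.

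**4.1. Lemma** (cf. [Me]). *Let $K(y,w)$ be a smooth compactly supported vector valued function on $\mathbb R^m\times\mathbb R^n$ with $\int K(y,w)\,dy=0$ for all $w$. Then $K$ is a finite sum of terms $K'-\tau_vK'$, where $K'$ is smooth with compact support and $\tau_v$ is a translation in $y$.*

*Proof.* Choose $\psi\in C^\infty_c(\mathbb R)$ with $\sum_{l\in\mathbb Z}\psi(\,\cdot+l)=1$, so that $\int\psi=1$. Put $\Pi_aK=\psi(y^a)\int K\,dy^a$. Since $\Pi_m\cdots\Pi_1K=0$, we have
$$K=\sum_a(1-\Pi_a)\Pi_{a-1}\cdots\Pi_1K.$$
So we may assume that $\int K\,dy^a=0$ for one $a$. All translations below are in this variable, and the other variables are parameters.

The periodization $\tilde K=\sum_{l\in\mathbb Z}\tau_lK$ has mean zero. Since $|1-e^{2\pi il\sqrt2}|\ge c/|l|$ for $l\ne0$, Fourier series give a smooth periodic $H$, compactly supported in the parameters, with $H-\tau_{\sqrt2}H=\tilde K$.

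The function $K_1=\psi H$ has periodization $H$. Thus $K_2=K-(K_1-\tau_{\sqrt2}K_1)$ has periodization zero. It follows that $K_3=\sum_{l\ge0}\tau_lK_2$ has compact support, and $K_2=K_3-\tau_1K_3$. $\blacksquare$

**4.2. Lemma.** *There is an integer $N$, depending only on the bundles, with the following property. Every $\lambda$ as in 3.1 is an additive function of the finite collection of integrals*
$$\pi(s)=\Big(\int\partial^{\alpha_1}s_1\otimes\dots\otimes\partial^{\alpha_{k-1}}s_{k-1}\otimes s_k\,dy\Big)_{|\alpha_1|+\dots+|\alpha_{k-1}|<N}.$$

*Proof.* For $K\in\mathcal K$ put
$$\bar K(w_1,\dots,w_{k-1})=\int K(y+w_1,\dots,y+w_{k-1},y)\,dy .$$
In the coordinates $(y,w)$, the diagonal translations are the translations in $y$. Every compactly supported smooth $F(w)$ equals $\bar K$ for $K=\psi(y)F(w)$, where $\psi$ is a test function of integral one. By 4.1 we have $\hat\lambda(K)=\mu(\bar K)$ for an additive map $\mu$. This finishes the case $k=1$, so let $k\ge2$.

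By 3.1, $\mu$ annihilates the functions which vanish near $w=0$. Invariance under the homothety with ratio two gives $\mu(SF)=\mu(F)$, where
$$(SF)(w)=b\,F(w/2),\qquad b=2^m(\rho_1\otimes\dots\otimes\rho_k)(2\,\mathrm{Id}).$$

Choose $N\ge1$ with $2^N>\|b\|$, and suppose $F=O(|w|^N)$. On compact sets, each derivative of $S^nF$ is $O((2^{-N}\|b\|)^n)$. So $F'=\sum_{n\ge0}S^nF$ is smooth, and $F'-SF'=F$. If $\chi$ is a cutoff equal to one near zero, then $F$ agrees near zero with $\chi F'-S(\chi F')$. Hence $\mu(F)=0$.

Thus $\mu$ factors through the $(N-1)$-jet at zero. For $K=s_1\otimes\dots\otimes s_k$, this jet of $\bar K$ is $\pi(s)$. $\blacksquare$

**4.3. Theorem.** *Let $I=\{1,\dots,k\}$. Every multiadditive, weakly local, $G(\mathbb R^m)$-invariant map $\lambda$ is of the form $\mu\circ\iota_I$ for a unique additive map $\mu:W_I\to A$.*

*Proof.* By 4.2, $\lambda=\mu_0\circ\pi$, where $\pi$ takes values in a finite dimensional real space $\mathcal J$ and $\mu_0:\mathcal J\to A$ is additive. Let $\mathcal J_0$ be the subgroup generated by all differences $\pi(\varphi_*s)-\pi(s)$ with $\varphi\in G(\mathbb R^m)$. It is a real subspace, since we may rescale $s_1$, and $\mu_0$ vanishes on it.

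Let $\ell$ be a real linear form on $\mathcal J/\mathcal J_0$. The formula for $\pi$ shows that
$$\ell(\pi(s))=\int\langle D(s_1,\dots,s_{k-1}),s_k\rangle$$
for a unique multilinear differential operator $D$. The left side is invariant, so by uniqueness $D$ commutes with $G(\mathbb R^m)$. By 1.1 it commutes with all local diffeomorphisms of $\mathbb R^m$, and so it defines a natural operator by means of charts.

Thus every $\ell\circ\pi$ is a linear form in $\iota_I$. Consequently $\pi$ modulo $\mathcal J_0$ equals $\kappa\circ\iota_I$ for a linear map $\kappa:W_I\to\mathcal J/\mathcal J_0$. Put $\mu=\mu_0\circ\kappa$. Uniqueness follows from 1.3(c). $\blacksquare$

## 5. Proof of Theorems 1.5 and 1.6

We filter the coinvariants by the number of separate clusters formed by the supports. Theorem 4.3 will identify the successive quotients.

**5.1. Definition.** Let $M$ be connected and let $\mathcal C$ be the group of coinvariants in 1.6. A *cell* is an open subset of $M$ diffeomorphic to $\mathbb R^m$. A tuple $s$ has *type $P$* if there are pairwise disjoint cells $U_I$, $I\in P$, such that $\operatorname{supp}s_i\subset U_I$ for $i\in I$. Let $\mathcal C_r\subset\mathcal C$ be generated by the tuples having a type with at least $r$ blocks. Thus $\mathcal C_{k+1}=0$.

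**5.2. Lemma.** *Suppose that $s_i$ and $s_{i'}$ have disjoint supports whenever $i$ and $i'$ lie in different blocks of $P$. Then the class of $s$ is a sum of classes of tuples of type $P$. In particular $\mathcal C_1=\mathcal C$.*

*Proof.* Let $(y_1,\dots,y_k)\in\prod\operatorname{supp}s_i$. The finite sets $\{y_i:i\in I\}$, $I\in P$, are pairwise disjoint. By the transitivity of $G(M)$ on tuples, they lie in pairwise disjoint cells $U_I$. The corresponding products of cells cover the compact set $\prod\operatorname{supp}s_i$.

Decompose each $s_i$ by a partition of unity which is finer than a Lebesgue number of this cover, and expand. Each nonzero term has type $P$. $\blacksquare$

**5.3. Proof of Theorem 1.6.** For each $P$ fix disjoint cells $U_I$, $I\in P$. Every tuple of type $P$ is carried by $G(M)$ to one supported in these particular cells. To see this, choose $\varphi\in G(M)$ moving a point of each of its own cells into the corresponding $U_I$. Then contract the supports towards these points, inside their cells, before applying $\varphi$.

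Let $P$ have $r$ blocks, and consider the map
$$\prod_{I\in P}\prod_{i\in I}\Gamma_c(E_iU_I)\to\mathcal C_r/\mathcal C_{r+1}$$
which sends a tuple to its class. Fix the arguments outside one block $I$. In the remaining arguments the map is multiadditive and $G(U_I)$-invariant. It is also weakly local, by 5.2 applied to a partition with $r+1$ blocks.

By 4.3 it annihilates the kernel of the surjection
$$\bigotimes_{i\in I}\Gamma_c(E_iU_I)\to W_I$$
induced by $\iota_I$, the tensor product being over $\mathbb Z$. This holds for each block. By right exactness of the tensor product we obtain a homomorphism $W_P\to\mathcal C_r/\mathcal C_{r+1}$. By the first paragraph, the sum of these homomorphisms,
$$\beta_r:\bigoplus_{|P|=r}W_P\to\mathcal C_r/\mathcal C_{r+1},$$
is surjective.

If $s$ has type $P$, then by 1.3(b) the component of $\Theta(s)$ in $W_{P'}$ vanishes unless $P'$ refines $P$. Hence $\Theta$ maps $\mathcal C_r$ into $\bigoplus_{|P'|\ge r}W_{P'}$. The induced map
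$$\Theta_r:\mathcal C_r/\mathcal C_{r+1}\to\bigoplus_{|P|=r}W_P$$
satisfies $\Theta_r\beta_r=\mathrm{id}$. Since $\beta_r$ is surjective, both maps are isomorphisms. The filtrations are finite, so $\Theta$ is an isomorphism of filtered groups. $\blacksquare$

**5.4. Proof of Theorem 1.5.** In 1.6, suppose that $A=\mathbb R$ and that $\lambda$ is real linear in $s_i$. Comparing the expansions of the two sides of
$$\lambda(\dots,cs_i,\dots)=c\lambda(s),$$
we see by uniqueness that each $\mu_P$ is real linear in the argument belonging to the block which contains $i$.

Now put $E_{k+1}=E^*\otimes\Lambda^mT^*$ and
$$\lambda(s_1,\dots,s_k,t)=\int_M\langle D(s_1,\dots,s_k),t\rangle,\qquad t\in\Gamma_c(E_{k+1}M).$$
This map is multiadditive and invariant, and it is real linear in $t$. Apply 1.6 with $k+1$ arguments.

Write a partition as $P=\{I^0\cup\{k+1\},I^1,\dots,I^r\}$. The space $\mathcal N_{I^0\cup\{k+1\}}$ consists of the natural operators from the bundles $E_i$, $i\in I^0$, to $E$. Choose a basis $D_{P,\alpha}$ of it. Since $\mu_P$ is real linear on the dual of this space, we get
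$$\lambda(s,t)=\sum_{P,\alpha}\mu_{P,\alpha}\big(\iota_{I^1}(s),\dots,\iota_{I^r}(s)\big)\int_M\big\langle D_{P,\alpha}((s_i)_{i\in I^0}),t\big\rangle$$
with unique multiadditive real functions $\mu_{P,\alpha}$. As $t$ is arbitrary, $D$ is the corresponding sum of elementary operators.

If $D$ is real multilinear, so are all $\mu_{P,\alpha}$. They then range over finite dimensional spaces which do not depend on $M$. $\blacksquare$

## 6. Examples and applications

We first draw some direct consequences, and then drop the condition of compact support. Throughout, $M$ is connected.

**6.1. Remarks.** The multiadditive coefficients in 1.5 cannot be avoided. For any additive $\mu:\mathbb R\to\mathbb R$, the operator $(\omega,s)\mapsto\mu(\int_M\omega)\,s$, with $\omega$ an $m$-form, commutes with diffeomorphisms. The theorem says that all discontinuity is of this finite dimensional kind.

The proof in 5.4 uses $D(s)$ only as a linear form on test sections. So it applies equally to operators with values in distributional sections, or even in the algebraic dual of $\Gamma_c((E^*\otimes\Lambda^mT^*)M)$. Their values are automatically smooth sections.

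**6.2. Corollary.** *Let $D$ be as in 1.5, and suppose that $D(s)$ vanishes on an open set whenever one of the $s_i$ does. Then $D$ is a natural operator. In particular it is real multilinear.*

*Proof.* The functional $\lambda$ of 5.4 vanishes on every tuple having a type with at least two blocks, since some $s_i$ then vanishes on the cell containing the support of $t$. By 5.3, $\mu_P=0$ whenever $|P|\ge2$. $\blacksquare$

**6.3. Corollary.** *Suppose that none of the bundles $E$, $E_1^*\otimes\Lambda^mT^*$ and $E_2^*\otimes\Lambda^mT^*$ has a nonzero absolutely invariant section. Then every biadditive map $\Gamma_c(E_1M)\times\Gamma_c(E_2M)\to\Gamma(EM)$ commuting with $G(M)$ is a natural operator.*

*In particular, every biadditive operation on compactly supported vector fields which commutes with $G(M)$ is a real multiple of the Lie bracket.*

*Proof.* Each partition of $\{1,2,3\}$ with more than one block contains a singleton $\{i\}$, and by hypothesis $W_{\{i\}}=0$. For vector fields, homotheties show that the hypothesis holds. The natural bilinear operators $T\times T\to T$ are the multiples of the Lie bracket; see [ČS, 6.6] and the references there. $\blacksquare$

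The same argument applies to the Schouten and Schouten–Nijenhuis brackets, using the local classifications in [ČS, 6.7, 6.8].

**6.4. Polynomial operators.** Nonlinear local natural operators can be discontinuous [KMS, 23.9]. Among polynomial operators, however, nothing new appears. Write $(\delta_sF)(t)=F(t+s)-F(t)$.

**Corollary.** *Let $F:\Gamma_c(E_1M)\to\Gamma(EM)$ commute with $G(M)$, and suppose that $\delta_{s_0}\cdots\delta_{s_k}F=0$ for all $s_0,\dots,s_k$. Then*
$$F(s)=\sum_{n=0}^kD_n(s,\dots,s),$$
*where each $D_n$ is a finite sum of elementary operators. If $F$ is continuous on finite dimensional subspaces, the $D_n$ are almost natural and $F$ is continuous.*

*Proof.* The map $D_k(s_1,\dots,s_k)=\frac1{k!}(\delta_{s_1}\cdots\delta_{s_k}F)(0)$ is symmetric and equivariant. It is multiadditive because $\delta_{s+s'}=\delta_s+\delta_{s'}+\delta_s\delta_{s'}$. Under the additional hypothesis it is continuous along lines in each argument, hence real multilinear.

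The $k$-th differences of $F(s)-D_k(s,\dots,s)$ vanish. Now use induction and Theorem 1.5, whose proof includes the case $k=0$. $\blacksquare$

**6.5. Arbitrary supports.** Let $\tilde G(M)$ be the group of all diffeomorphisms smoothly isotopic to the identity. The following theorem extends [ČS, 4.5], which concerns continuous linear operators.

**Theorem.** *Let $M$ be noncompact. Every multiadditive map*
$$D:\Gamma(E_1M)\times\dots\times\Gamma(E_kM)\to\Gamma(EM)$$
*commuting with $\tilde G(M)$ is a $k$-linear natural differential operator.*

Call $S\subset M$ *scattered* if it is the union of a locally finite family of disjoint embedded closed $m$-discs. Let $\tilde G_S$ consist of the ends of isotopies which start at the identity and are stationary on $S$.

**6.6. Lemma.** *Let $M$ be noncompact, let $S$ be scattered, and let $k\ge1$. Every $\tilde G_S$-invariant multiadditive map $\lambda$ on $k$-tuples of sections whose supports miss $S$ is zero.*

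*Proof.* We use induction on $k$, for all $S$ at once. Let $s$ be a tuple.

*Reduction to scattered supports.* Choose $km+1$ smooth triangulations of $M$ so fine that no simplex meets both $S$ and the supports of $s$. Put them in general position, so that no point lies in more than $m$ of their $(m-1)$-skeleta. There is a finite partition of unity in which the support of each member meets at most $m$ of these skeleta.

Decompose each $s_i$ and expand. In every term, all $k$ supports miss one common skeleton, so they meet each open $m$-simplex of that triangulation in a compact set. We may therefore assume that $s$ is supported in a scattered set disjoint from $S$. Let $p_n$ be the centres of its discs.

*Moving discrete sets.* Let $a_j,b_j$ be pairwise distinct points, with $a_j$ joined to $b_j$ by a locally finite family of paths in $M\setminus S$. We claim that some element of $\tilde G_S$ sends each $a_j$ to $b_j$.

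Choose a locally finite family of relatively compact connected open sets $O_j\subset M\setminus S$, where $O_j$ contains $a_j,b_j$ and none of the other points. Choose $\varphi_j\in G(O_j)$ with $\varphi_j(a_j)=b_j$. Take a compact exhaustion $(K_r)$ such that each $O_j$ which meets $K_r$ lies in $K_{r+1}$.

Let $h_r$ be the product of the finitely many $\varphi_j$ for which $O_j$ meets $K_r$ but not $K_{r-1}$. Its isotopy is supported in $K_{r+1}\setminus K_{r-1}$. Hence the product of the $h_r$ with even $r$, and the product of those with odd $r$, both belong to $\tilde G_S$. Their composite proves the claim.

*The swindle.* Choose a locally finite family of proper rays $\gamma_n:[0,\infty)\to M$ which start at the $p_n$ and avoid $S$. Such rays exist because $M$ has a compact exhaustion whose complements have no relatively compact components, and because the discs of $S$ can be bypassed when $m\ge2$. After a perturbation, the points $\gamma_n(l/2)$, $l=0,1,\dots$, are all distinct.

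Applying the claim twice, we find an element of $\tilde G_S$ which sends $\gamma_n(l)$ to $\gamma_n(l+1)$ for all $n$ and all integers $l\ge0$. Choose a locally finite family of disjoint closed discs $B_{n,l}\subset M\setminus S$ centred at these points. Precomposing with contractions of the discs, we obtain $T\in\tilde G_S$ with $T(B_{n,l})\subset B_{n,l+1}$. By further contractions we may assume that $s$ is supported in $Y=\bigcup_nB_{n,0}$.

The sum $s'=\sum_{l\ge1}T^l_*s$ is locally finite, its supports miss $S\cup Y$, and $T_*(s+s')=s'$. Thus $\lambda(s+s')=\lambda(s')$.

Consider a mixed term in the expansion of $\lambda(s+s')$, and fix the arguments taken from $s$. What remains is a $\tilde G_{S\cup Y}$-invariant map of fewer than $k$ arguments, and it vanishes by induction. So $\lambda(s+s')=\lambda(s)+\lambda(s')$, and $\lambda(s)=0$. $\blacksquare$

**6.7. Proof of Theorem 6.5.** Suppose that $s_i$ vanishes on an open set $U$. Choose $k+1$ concentric closed discs in $U$ of different radii, and a test section $t$ supported in the interior of the smallest. There is a finite partition of unity in which the support of each member meets at most one of the boundary spheres.

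Decompose the arguments accordingly and expand $\int\langle D(s),t\rangle$. In each term, all $k$ supports miss the boundary of one of the discs, say $B$. Split each argument into its parts inside and outside $B$, and expand again.

The $i$-th argument has no inside part. So every remaining term has at least one argument supported outside $B$. Fix $t$ and the inside arguments. Lemma 6.6, with $S=B$, shows that the term vanishes. Hence $D(s)$ vanishes on $U$.

By multiadditivity, the germ of $D(s)$ at a point therefore depends only on the germs of the $s_i$ there. So $D$ is determined by its restriction to compactly supported sections, and that restriction is a natural operator by 6.2. $\blacksquare$
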